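\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\lo}{lo}
\allowdisplaybreaks

\title{Spectral analysis and long-time asymptotics of the complex mKdV equation with slowly decaying and non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive pointwise long-time asymptotics for the defocusing complex mKdV equation when the initial data satisfy only $|u_0^{(j)}(x)|\le C\langle x\rangle^{-j}$ for $0\le j\le4$. Such data may decay arbitrarily slowly, or have no limit at infinity. The formula holds uniformly outside a cone $|x|<\xi t$, where $\xi$ depends only on the size of the tails and can be any positive number if $u_0\to0$. To the left of the cone the solution consists of a dispersionless background, rotated by an explicit phase, and two waves of size $t^{-1/2}$ with long-range phases. The error is $O(t^{-1}\log t)$, and it is $O(t^{-1})$ if the data decay like any power. The Riemann--Hilbert problem is posed outside a disc by means of modified Jost solutions. Inside the disc, a parametrix is built from a second, slowly varying solution of the equation.

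\medskip\noindent\textbf{Keywords} Riemann--Hilbert problem; complex mKdV equation; nonlinear steepest descent; long-range initial data; long-time asymptotics
\end{abstract}

\section{Introduction}

Inverse scattering makes it possible to describe large solutions of integrable equations at large times. The leading term was found by Zakharov and Manakov \cite{ZM} and related to a parabolic cylinder model by Its \cite{Its}. The nonlinear steepest descent method of Deift and Zhou \cite{DZ93} gave a systematic proof. For Schwartz data it yields expansions to all orders \cite{DZ94}, and it has been applied to many equations, among them the Hirota equation \cite{HXF}.

We consider the Lax pair $\psi_x=\mathcal L\psi$, $\psi_t=\mathcal Q\psi$ with
\begin{equation}\label{lax}
\begin{gathered}
\mathcal L=-iz\sigma_3+P,\qquad P=P(u)=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},\qquad \sigma_3=\operatorname{diag}(1,-1),\\
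\mathcal Q=(4z^2+2|u|^2)\mathcal L+2iz\sigma_3P_x+[P_x,P]-P_{xx}.
\end{gathered}
\end{equation}
Its compatibility condition is the defocusing complex mKdV equation
\begin{equation}\label{eq}
u_t+u_{xxx}-6|u|^2u_x=0,\qquad u(x,0)=u_0(x).
\end{equation}
For Schwartz data, Zhang and Zhang \cite{ZZ} gave a leading term of size $t^{-1/2}$ on the rays $x/t<0$, with a remainder of order $t^{-1}\log t$.\footnote{The coefficient $\alpha$ of \cite{ZZ} is set to $4$ by rescaling time. The nonlinearity is printed there as $2(|u|^2u)_x$. The Lax pair used there gives $6|u|^2u_x$, and the two agree for real $u$.}

The hypothesis on the data has been relaxed in two directions, for \eqref{eq} and for related equations. The first keeps the mass finite. Chen and Liu \cite{CL} treated the real equation in weighted Sobolev spaces, and Stewart \cite{St} treated small weighted solutions of the complex equation. For the cubic Schr\"odinger equation, X.~Chen \cite{XC} recently obtained asymptotics in the $L^2$ norm for all $L^2$ data. The second direction prescribes a background, which the data approach at an integrable rate. It includes finite density data \cite{XZF,WF}, steps \cite{WXF,LZW} and finite-genus backgrounds \cite{FLY,LYZ}. Solutions of the real equation exist in much larger classes \cite{KPST}. However, we know of no long-time formula, even in the real case, for a tail such as $|x|^{-1/3}$ or for a tail without a limit such as $\sin\log|x|$. The usual Jost solutions do not exist for these data.

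In this paper we assume neither decay nor a prescribed background. Let $\B$ be the space of complex functions $u_0\in C^4(\R)$ with
\[
\|u_0\|_{\B}=\max_{0\le j\le4}\ \sup_x\ \langle x\rangle^j|u_0^{(j)}(x)|<\infty,\qquad \langle x\rangle=(1+x^2)^{1/2}.
\]
It contains all Schwartz functions and the functions $\langle x\rangle^{-\gamma}$ ($\gamma>0$), $1/\log(2+x^2)$, $\tanh x$ and $\langle x\rangle^{\pm i}$. We measure the tails by numbers $\eta,L>0$ such that
\begin{equation}\label{tail}
|x^ju_0^{(j)}(x)|\le\eta\qquad\text{for }|x|\ge L,\quad j=0,1,2.
\end{equation}
Every $u_0\in\B$ has such a pair. If $u_0(x)\to0$ as $|x|\to\infty$, interpolation on dyadic intervals shows that $\eta$ can be taken arbitrarily small.

For $p\in\C$ and $|z|>|p|$ put
\[
\lambda(z,p)=z\sqrt{1-|p|^2/z^2},\qquad
W(z,p)=\sqrt{\frac{z+\lambda}{2\lambda}}\begin{pmatrix}1&\frac{-ip}{z+\lambda}\\ \frac{i\bar p}{z+\lambda}&1\end{pmatrix},
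\]
with both roots tending to $1$ at infinity. For a function $v(y)$ put
\[
k[v]=\lambda+\frac{\im(\bar vv')}{2\lambda(z+\lambda)},\qquad\lambda=\lambda(z,v(y)).
\]
For $y\le-L$ and $y\ge L$ respectively, define
\[
\varphi_1(z,y)=zy+\int_{-L}^y(k[u_0]-z)\,ds,\qquad \varphi_2(z,y)=zy+\int_{L}^y(k[u_0]-z)\,ds .
\]
We show in Section 2 that for real $|z|\ge2\eta$ the $x$-equation at $t=0$ has unique solutions
\begin{equation}\label{jost}
\Psi_j(z,y)=\big(W(z,u_0(y))+o(1)\big)e^{-i\varphi_j(z,y)\sigma_3},\qquad y\to(-1)^j\infty,\quad j=1,2.
\end{equation}
They define the spectral data
\[
S=\Psi_1^{-1}\Psi_2,\qquad r=S_{12}/S_{22},\qquad \nu=-\frac1{2\pi}\log(1-|r|^2).
\]
The global solution of \eqref{eq} is constructed in Theorem \ref{cauchy}. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $u_0\in\B$ satisfy \eqref{tail}, and let $t\ge t_0$ and $|x|\ge K\eta^2t$. Then
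\begin{equation}\label{foot}
x=y-6t|u_0(y)|^2
\end{equation}
has exactly one solution $y$ with $|y-x|\le|x|/2$. Put $q=u_0(y)$.

\noindent{\rm(i)} If $x>0$, then $u(x,t)=q+O(t^{-1})$.

\noindent{\rm(ii)} If $x<0$, put $z_0=\sqrt{-x/(12t)}$, $\lambda(z)=\lambda(z,q)$ and
\[
\Theta(z)=\varphi_1(z,y)+4t\lambda(z)^3 .
\]
Then $\Theta$ has exactly two real critical points $z_-<0<z_+$ in $|z|\ge z_0/2$, and
\begin{equation}\label{formula}
u(x,t)=e^{i\beta}\bigg[q+\sum_\pm\Big(\frac{z_\pm+\lambda_\pm}{2\lambda_\pm}A_\pm-\frac{q^2\,\overline{A_\pm}}{2\lambda_\pm(z_\pm+\lambda_\pm)}\Big)\bigg]+O\Big(\frac{1+|q|\log t}{t}\Big).
\end{equation}
Here $\lambda_\pm=\lambda(z_\pm)$, $\nu_\pm=\nu(z_\pm)$, $\kappa_\pm=\sqrt{2|\Theta''(z_\pm)|}$, $\mathcal I=\R\setminus(z_-,z_+)$, and
\begin{align*}
A_\pm&=-\frac{2\sqrt{\nu_\pm}}{\kappa_\pm}\exp i\Big(\arg r(z_\pm)-2\Theta(z_\pm)-2\chi_\pm\pm\Big[\frac\pi4+\arg\Gamma(i\nu_\pm)-2\nu_\pm\log\kappa_\pm\Big]\Big),\\
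\chi_\pm&=\lim_{\substack{z\to z_\pm\\ z_-<z<z_+}}\Big(\lambda(z)\int_{\mathcal I}\frac{\nu(s)\,ds}{\lambda(s)(s-z)}\pm\nu_\pm\log|z-z_\pm|\Big),\qquad
\beta=-2\int_{\mathcal I}\frac{\nu(s)}{\lambda(s)}\,ds,
\end{align*}
with $A_\pm=0$ if $r(z_\pm)=0$. The time $t_0$ and the error constants depend only on $\eta$, $L$ and an upper bound for $\|u_0\|_\B$.
\end{theorem}

The function $q(x,t)$ solves the dispersionless equation $q_t=6|q|^2q_x$. The bound on $u_0'$ in \eqref{tail} is what keeps its characteristics from crossing outside a cone. If $u_0\to0$, however slowly, the theorem covers every ray $x/t\ne0$, with error $o(t^{-1}\log t)$. The effect of the tail is easy to read off in the following case.

\begin{corollary}\label{cor}
Suppose that $|u_0^{(j)}(x)|\le C\langle x\rangle^{-\gamma-j}$ for $j\le4$, with $\gamma>1/4$. On each ray $x=-12z_0^2t$, $z_0>0$, there are real constants $\phi_\pm$ such that
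\begin{align*}
u(x,t)={}&u_0(x)\exp\Big(-2i\int_{|s|>z_0}\frac{\nu(s)}s\,ds\Big)\\
&+\sum_\pm\sqrt{\frac{\nu(\pm z_0)}{12tz_0}}\exp\Big(\pm i\Big[16tz_0^3-\frac1{z_0}\int_x^0|u_0|^2ds-\nu(\pm z_0)\log t\Big]+i\phi_\pm\Big)+o(t^{-1/2}).
\end{align*}
\end{corollary}

For a tail $|x|^{-\gamma}$ with $\gamma<1/2$, the first term dominates and the waves carry an extra phase of size $t^{1-2\gamma}$. For $\gamma=1/2$ the coefficient of $\log t$ changes. The rotation of the first term is specific to the complex equation, since $\nu$ is even for real data. For Schwartz data the background is negligible, and \eqref{formula} gives the asymptotics studied in \cite{ZZ} with error $O(t^{-1})$. The formula of \cite{ZZ} involves $r(z_0)$ alone because it uses a symmetry between $z_0$ and $-z_0$. For general complex data both values are needed. We make no claim inside the cone $|x|<K\eta^2t$, and we use more derivatives than the low-regularity results quoted above.

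The main obstacle is the region $|z|\lesssim\eta$, where we have no control of the spectral data. We do not analyze the data there. Instead we compare $u$ with an exact solution $U$ that has the same left tail and varies slowly on the whole line. The ratio of the fundamental solutions of the two Lax pairs is entire in $z$, and it serves as a parametrix in a disc about the origin.

Several ingredients are borrowed. Modified Jost solutions and repeated diagonalization are classical \cite{Ea,Ya}. Bilman and Miller \cite{BM} use an entire fundamental solution inside a disc in their robust inverse scattering transform. Passing above a singular part of the spectrum by analytic continuation of a reflection coefficient is an idea from work of Rybkin and Grudsky on the KdV equation; see \cite{GR}.

Section 2 constructs the solution, the spectral data and the Riemann--Hilbert problem. Section 3 deforms this problem, builds the parametrices and proves Theorem \ref{main} and Corollary \ref{cor}.

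\section{The Riemann--Hilbert Problem}

The scaling $u\mapsto\eta^{-1}u(x/\eta,t/\eta^3)$, $z\mapsto z/\eta$, $L\mapsto\eta L$ preserves the equation and the leading terms of \eqref{formula}. We therefore take $\eta=1$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $L$ and on a bound for $\|u_0\|_\B$, unless stated otherwise. The letter $C_0$ denotes absolute constants. We write $\|\cdot\|$ for the $L^2$ norm and
\[
\up(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad \lo(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A matrix function $F$ is called \emph{symmetric} if $F(z)=\sigma_1\overline{F(\bar z)}\sigma_1$. The matrices $\mathcal L$, $\mathcal Q$ and $W$ are symmetric. Direct calculation gives
\begin{equation}\label{diag}
\det W=1,\qquad \lambda W\sigma_3W^{-1}=z\sigma_3+iP(p).
\end{equation}

We use the following classical facts \cite{FT,DZ03}. Schwartz data give a global Schwartz solution of \eqref{eq}. With $\varrho=|u|^2$, it conserves
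\begin{equation}\label{cons}
\int\big(|u_x|^2+\varrho^2\big)dx,\qquad\int\big(|u_{xx}|^2+6\varrho|u_x|^2+\varrho_x^2+2\varrho^3\big)dx .
\end{equation}
Put $\theta=zx+4z^3t$. For $\im z\ge0$ the Lax pair has solutions $f\sim e^{-i\theta}e_1$ as $x\to-\infty$ and $g\sim e^{i\theta}e_2$ as $x\to+\infty$. They are continuous in $z$ and analytic for $\im z>0$. Their determinant is nonzero and independent of $(x,t)$. For fixed $(x,t)$,
\begin{equation}\label{M}
M:=\Big(f,\frac g{\det(f,g)}\Big)e^{i\theta\sigma_3}=I+O(z^{-1}),\qquad u=2i\lim_{z\to i\infty}zM_{12}.
\end{equation}
We also use the energy inequality for Schwartz solutions,
\begin{equation}\label{energy}
\Big|\frac d{dt}\|\partial_x^ju\|^2\Big|\le C_0\|u\|_\infty\|u_x\|_\infty\|\partial_x^ju\|^2,\qquad1\le j\le4.
\end{equation}
It follows from one integration by parts and the commutator estimate $\|[\partial^j,\varrho]u_x\|\le C_0(\|\varrho_x\|_\infty\|\partial^ju\|+\|\partial^j\varrho\|\,\|u_x\|_\infty)$.

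We call $u_0^n\in C_c^\infty$ an \emph{approximating sequence} if it is bounded in $\B$ and converges to $u_0$ in $C^4_{\rm loc}$. Cutting off at scale $n$ and mollifying finely gives such a sequence, and this one satisfies \eqref{tail} with $C_0\eta$ in place of $\eta$.

\begin{theorem}\label{cauchy}
For $u_0\in\B$, problem \eqref{eq} has a unique solution with $u-u_0\in C(\R;H^1)$ and $u_x\in L^\infty_{\rm loc}(\R;H^3)$. The solutions belonging to any approximating sequence converge to $u$ locally uniformly.
\end{theorem}

\begin{proof}
In this proof constants may depend on a bounded time interval. First let $u_0\in C_c^\infty$. Put $\varrho_0=|u_0|^2$ and $F=\|u_x\|^2+\|\varrho-\varrho_0\|^2$. We have $\varrho_t+\varrho_{xxx}=3(|u_x|^2+\varrho^2)_x$, so \eqref{cons} gives
\[
F'=-2\int\varrho_0\varrho_t=-2\int\varrho_0'''(\varrho-\varrho_0)+6\int\varrho_0'\big(|u_x|^2+\varrho^2-\varrho_0^2\big).
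\]
Thus $|F'|\lesssim1+F$, and $F$ is bounded. Since $\|\varrho-\varrho_0\|_\infty^2\lesssim\|(\varrho-\varrho_0)_x\|\lesssim1+\|u\|_\infty$, so is $\|u\|_\infty$.

Next let $F_2=\int(|u_{xx}|^2+6\varrho|u_x|^2+\varrho_x^2)$. By \eqref{cons},
\[
F_2'=-2\frac d{dt}\int\varrho^3=6\int\varrho_x^3+36\int\varrho\varrho_x|u_x|^2=O(\|u_x\|_{L^3}^3)=O(1+F_2).
\]
Hence $\|u_x\|_\infty$ is bounded. Now \eqref{energy} bounds $\|u_x\|_{H^3}$, and the equation bounds $\|u_t\|_{H^1}$.

These bounds are uniform along an approximating sequence. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution in the stated class. The difference $d$ of two such solutions satisfies $|\frac d{dt}\|d\|^2|\le C\|d\|^2$, so it vanishes. Therefore the whole sequence converges.
\end{proof}

We now diagonalize the $x$-equation with a potential $v$. The diagonal part of $W^{-1}\partial_yW$ is $i(k[v]-\lambda)\sigma_3$. By \eqref{diag}, the function $W(z,v)^{-1}\psi$ therefore satisfies a system with matrix $-ik\sigma_3+B$, where $k=k[v]$ and $-B$ is the off-diagonal part of $W^{-1}\partial_yW$. Define off-diagonal matrices by
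\[
Y_0=0,\qquad Y_{n+1}=\frac{\sigma_3}{2ik}\big(B-Y_n'-Y_nBY_n\big).
\]
Put $O_n=B-2ik\sigma_3Y_n-Y_n'$. The substitution $\psi=W(I+Y_n)\phi$ gives
\begin{equation}\label{wkb}
\phi'=(-ik\sigma_3+R_n)\phi,\qquad
R_n=(I+Y_n)^{-1}(BY_n+O_n)=\frac{(BY_n-Y_nO_n)+2ik\sigma_3(Y_{n+1}-Y_n)}{\det(I+Y_n)} .
\end{equation}
The first term of the last numerator is diagonal and the second is off-diagonal.

\begin{theorem}\label{spec}
For real $|z|\ge2$ the solutions \eqref{jost} exist and are unique, and the $o(1)$ in \eqref{jost} is $O(1/|y|)$. Moreover
\begin{equation}\label{rbound}
1-|r(z)|^2\gtrsim1,\qquad |r^{(l)}(z)|\lesssim z^{-2},\quad l=0,1,2.
\end{equation}
If an approximating sequence satisfies \eqref{tail} with the same $\eta$ and $L$, then $r_n\to r$ in $C^1_{\rm loc}$.
\end{theorem}

\begin{proof}
Take $v=u_0$. The functions $W-I$ and $\lambda-z$ are smooth in $p$, analytic in $1/z$, and vanish at $z=\infty$. So for $|y|\ge L$ and $j\le3$,
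\[
\partial_y^jB=O(\langle y\rangle^{-1-j}|z|^{-1}),\qquad\partial_y^j(k-z)=O(\langle y\rangle^{-j}|z|^{-1}).
\]
These bounds, and those below for $Y_n$ and $R_3$, also hold for the first two $z$-derivatives. Choose $L_1$ large. For $|y|\ge L_1$ we have $|k|\gtrsim|z|$, and induction gives
\[
\partial_y^j(Y_{n+1}-Y_n)=O(\langle y\rangle^{-n-1-j}|z|^{-n-2}),\qquad n+j\le3 .
\]
In particular $I+Y_3$ is invertible there. The diagonal part of $R_3$ is $O(\langle y\rangle^{-2}z^{-2})$, and its off-diagonal part is $O(\langle y\rangle^{-4}z^{-2})$.

Write $\Psi_j=W(I+Y_3)e^{-i\varphi_j\sigma_3}Z_j$. Then $Z_j'=e^{i\varphi_j\sigma_3}R_3e^{-i\varphi_j\sigma_3}Z_j$. The phase $\varphi_j$ is real and its first two $z$-derivatives are $O(\langle y\rangle)$. So the coefficient of this system is $O(\langle y\rangle^{-2}z^{-2})$ together with two $z$-derivatives. Volterra iteration from $(-1)^j\infty$ gives a solution with
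\begin{equation}\label{Z}
\partial_z^l(Z_j-I)=O(\langle y\rangle^{-1}z^{-2}),\qquad l\le2.
\end{equation}
Two solutions of the form \eqref{jost} differ by a constant right factor, which must be $I$. By uniqueness $\Psi_j$ is symmetric, and $\det\Psi_j=1$. Hence $1-|r|^2=|S_{22}|^{-2}$.

For bounded $z$, solving the equation across $[-L_1,L_1]$ shows that $S$ is bounded in $C^2$. For large $|z|$ the diagonalization is valid on the whole line, and \eqref{Z} holds up to $y=0$. Then $S=Z_1^{-1}e^{i(\varphi_1-\varphi_2)\sigma_3}Z_2$ at $y=0$, where $\varphi_1-\varphi_2=\int_{-L}^L(k-z)\,ds$ is bounded in $C^2$. This proves \eqref{rbound}. Finally, $r_n\to r$ pointwise by dominated convergence in the Volterra equations, and \eqref{rbound} upgrades this to $C^1_{\rm loc}$.
\end{proof}

From here until Section \ref{limit} we assume that $u_0\in C_c^\infty$. No constant in our estimates will depend on its support.

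If $u$ solves \eqref{eq}, so does $u(-x,-t)$. Part (i) of Theorem \ref{main} is therefore equivalent to the same assertion for $x<0$, $t<0$. We treat both parts together by fixing $(x,t)$ with
\[
X:=-x\ge KT,\qquad T:=|t|\ \text{large}.
\]
For $K\ge48$, the map $s\mapsto x+6t|u_0(s)|^2$ sends $[-3X/2,-X/2]$ into itself, with Lipschitz constant at most $24/K\le1/2$. This gives the unique solution $y$ of \eqref{foot}. We define $q$, $\lambda(z)$ and $\Theta$ as in Theorem \ref{main} for either sign of $t$. By \eqref{foot},
\begin{equation}\label{vartheta}
\vartheta:=\Theta-\theta=\int_{-L}^y(k[u_0]-z)\,ds+4t\big(\lambda^3-z^3+\tfrac32|q|^2z\big).
\end{equation}
This function is analytic in $|z|>1$, real on the real axis, and zero at infinity.

Far to the left, $\varphi_1(z,s)=zs+\varphi_\infty(z)$, where $\varphi_\infty$ has the same three properties. For $|z|\ge2$ and $\im z\ge0$ define
\begin{equation}\label{Phi}
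\Phi=\Big(f,\frac g{\det(f,g)}\Big)e^{-i\varphi_\infty\sigma_3},\qquad m(z)=\Phi(z;x,t)e^{i\Theta(z)\sigma_3}.
\end{equation}
Extend both to $\im z<0$ by symmetry.

\begin{theorem}\label{rhp}
The function $m$ is analytic in $\{|z|>2\}\setminus\R$. For fixed $(x,t)$ we have $m=I+O(z^{-1})$ and $u(x,t)=2i\lim_{z\to i\infty}zm_{12}$. For real $|z|>2$,
\begin{equation}\label{jump}
m_+=m_-J,\qquad J=\lo(-\bar re^{2i\Theta})\up(re^{-2i\Theta}).
\end{equation}
\end{theorem}

\begin{proof}
The first claims follow from \eqref{M}, since $m=Me^{i(\vartheta-\varphi_\infty)\sigma_3}$. Let $z$ be real and the time be zero. The first column of $\Phi_+$ is $\Psi_1e_1$, its second column is a multiple of $\Psi_2e_2$, and its determinant is $1$. Hence
\begin{equation}\label{PhiPsi}
\Phi_+=\Psi_1\up(r),\qquad\Phi_-=\Psi_1\lo(\bar r).
\end{equation}
Both boundary values solve the Lax pair, so $\Phi_-^{-1}\Phi_+$ is independent of $(x,t)$.
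\end{proof}

\section{Long-Time Asymptotic Behavior}

We first fix the constants. Suppose that $p$ is analytic for $|z|\ge2$, real on the real axis, zero at infinity, and bounded by $b_0$. Its Laurent series shows that for $|z|\ge4$ and $j\le3$,
\begin{equation}\label{laurent}
|p^{(j)}(z)|\le C_0b_0|z|^{-1-j},\qquad|\im p(z)|\le C_0b_0|z|^{-2}|\im z| .
\end{equation}
Put $y_1=-X/4$. For large $T$, \eqref{laurent} applies to $\vartheta$ and to $\varphi_1(z,y_1)-zy_1$ with $b_0=C_0X$. It applies to $k[v]-z$ with $b_0=C_0$ if $|v|\le3/2$ and $|v'|\le1$. We can therefore fix an absolute constant $c\ge6$ such that, for $|z|\ge c-2$, $b=\im z\ge0$ and all such $v$,
\begin{equation}\label{cchoice}
|\im\vartheta|\le\frac{Xb}{100},\qquad|\im\varphi_1(z,y_1)|\le\frac{Xb}3,\qquad\im k[v]\ge0,\qquad|W(z,v)-I|\le\frac18 .
\end{equation}
The last bound is entrywise. We then take the absolute constant $K\ge4800c^2$ sufficiently large. Let
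\[
\mathcal A=\{z:\ c-2\le|z|\le c+2,\ \im z\ge0\}.
\]
Since $\im\theta=b\big(-X+4t(3(\re z)^2-b^2)\big)$, we have
\begin{equation}\label{lowphase}
\im\Theta\le-\tfrac9{10}Xb\quad\text{on }\mathcal A .
\end{equation}
If $t<0$, the same bound holds for all $|z|\ge c$ with $0\le b\le2c$.

\subsection{Factorization of the jump matrix}

Let $t>0$, so that $X=12tz_0^2$ and $z_0\ge20c$. For $|z|\ge z_0/2$, \eqref{laurent} gives $|\vartheta^{(j)}|\le C_0tz_0^{1-j}$. Also $\theta'=12t(z^2-z_0^2)$. So $\Theta'$ is monotone on each half-line $\pm z\ge z_0/2$ and has exactly one zero $z_\pm$ there, and
\[
|z_\pm\mp z_0|\le C_0/z_0,\qquad tz_0\le\kappa_\pm^2\le50tz_0 .
\]
Between the critical points we use the factorization \eqref{jump}. On $\mathcal I$ we use
\begin{equation}\label{jump2}
J=\up(\bar he^{-2i\Theta})\,(1-|r|^2)^{-\sigma_3}\lo(-he^{2i\Theta}),\qquad h=\frac{\bar r}{1-|r|^2}.
\end{equation}
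The diagonal factor is removed by
\begin{equation}\label{delta}
\delta(z)=e^{\lambda(z)\ell(z)},\qquad\ell(z)=i\int_{\mathcal I}\frac{\nu(s)\,ds}{\lambda(s)(s-z)} .
\end{equation}
The weight $\lambda$ is needed for the matching in Section \ref{low}. We have $\delta_+=\delta_-(1-|r|^2)$ on $\mathcal I$ and $\overline{\delta(\bar z)}=\delta(z)^{-1}$. For fixed $(x,t)$, $\delta=\delta_\infty+O(z^{-1})$ with $\delta_\infty=e^{i\beta/2}$.

\begin{lemma}\label{dl}
For $|z|\ge c$ we have $|\delta^{\pm1}|\lesssim1$. Let $w=\mp(z-z_\pm)$, with $|w|\le1$ and $|\arg w|\le3\pi/4$. Then
\begin{equation}\label{dexp}
\lambda\ell=\mp i\nu_\pm\log w+i\chi_\pm+i\nu'(z_\pm)\,w\log w+O(|w|).
\end{equation}
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{dsplit}
\lambda\ell=i\int_{\mathcal I}\frac{\nu(s)}{s-z}\,ds-i\int_{\mathcal I}\frac{\nu(s)}{\lambda(s)}\,\frac{\lambda(s)-\lambda(z)}{s-z}\,ds .
\end{equation}
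The second term is analytic and bounded in $|z|>2$. The real part of the first is at most $\pi\sup\nu$ in modulus. This bounds $\delta^{\pm1}$.

On $\mathcal I\cap\{|s-z_\pm|\le2\}$, split $\nu$ into its linear Taylor polynomial at $z_\pm$ and a remainder $O(|s-z_\pm|^2)$. Integrating the polynomial gives the two logarithmic terms of \eqref{dexp}, a constant and $O(|w|)$. The remainder gives a constant plus $O(|w|)$, because $|s-z|\gtrsim|s-z_\pm|$. So does the rest of $\mathcal I$. The total constant is $i\chi_\pm$ by definition.
\end{proof}

\subsection{Extension to an augmented contour}

Multiply $r$ and $h$ by a smooth cutoff which vanishes on $[-3,3]$ and equals $1$ for $|z|\ge4$. Fix an entire function $\phi$ with $\int_\R\phi=1$ whose Fourier transform lies in $C_c^\infty(-1,1)$ and is constant near $0$. For $p=r,h$ put
\[
p^a(z)=\sqrt T\int_\R\phi\big(\sqrt T(z-s)\big)p(s)\,ds .
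\]
We have $|\phi(\zeta)|\le C_n\langle\re\zeta\rangle^{-n}e^{|\im\zeta|}$ for every $n$, and $\int s\phi(s)\,ds=0$. So \eqref{rbound} and Taylor's formula give
\begin{equation}\label{approx}
|p^a|+|(p^a)'|\lesssim\langle\re z\rangle^{-2}e^{\sqrt T|\im z|}\ \text{ on }\C,\qquad|p-p^a|\lesssim T^{-1}\langle z\rangle^{-2}\ \text{ on }\R .
\end{equation}

For $t>0$, let $\Omega_1$ be the triangle in the upper half-plane with base $[z_-,z_+]$ and base angles $\pi/4$. Let $\Omega_2$ be the union of the sectors $0<\arg(z-z_+)<\pi/4$ and $3\pi/4<\arg(z-z_-)<\pi$. For $t<0$, let $\Omega_1=\{0<\im z<2c\}$, $\Omega_2=\emptyset$, $\ell=0$ and $\delta=\delta_\infty=1$. For $|z|>c$ and $\im z>0$ put
\begin{equation}\label{m1}
m^{(1)}=\delta_\infty^{-\sigma_3}\,m\,G\,\delta^{\sigma_3},\qquad
G=\begin{cases}\up(-r^ae^{-2i\Theta}),&z\in\Omega_1,\\ \lo(h^ae^{2i\Theta}),&z\in\Omega_2,\\ I,&\text{otherwise},\end{cases}
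\end{equation}
and extend $m^{(1)}$ by symmetry. In $\Omega_2$ we have $\im\Theta\ge\sqrt T\im z$ for large $|z|$. Together with \eqref{lowphase} in the strip, this shows that $m^{(1)}=I+O(z^{-1})$ for fixed $(x,t)$.

Orient all lines from left to right. By \eqref{jump}, \eqref{jump2} and \eqref{approx}, the jump of $m^{(1)}$ is
\begin{equation}\label{J1}
J^{(1)}=\begin{cases}I+O(T^{-1}z^{-2})&\text{on }\R,\\ \up(r^a\delta^{-2}e^{-2i\Theta})&\text{on }\partial\Omega_1\setminus\R,\\ \lo(-h^a\delta^2e^{2i\Theta})&\text{on }\partial\Omega_2\setminus\R .\end{cases}
\end{equation}
The jumps in the lower half-plane follow by symmetry.

For $t>0$ the four slanted sides lie in $|z|\ge z_0/2$. On the sides issuing from $z_\pm$,
\[
\big|\Theta(z)-\Theta(z_\pm)-12tz_\pm(z-z_\pm)^2-4t(z-z_\pm)^3\big|\le C_0tz_0^{-1}|z-z_\pm|^2 .
\]
The slanted sides of the triangle have length at most $2|z_\pm|$. It follows that
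\begin{equation}\label{sign}
\im\Theta\le-tz_0|z-z_\pm|^2\ \text{ on }\partial\Omega_1\setminus\R,\qquad\im\Theta\ge tz_0|z-z_\pm|^2\ \text{ on }\partial\Omega_2\setminus\R .
\end{equation}
So off the real axis and outside the unit discs about $z_\pm$, the matrix $J^{(1)}-I$ is $O(e^{-T})$ in $L^1\cap L^\infty$. For $t<0$ the same holds on the lines $\im z=\pm2c$, by \eqref{lowphase}.

\subsection{The parametrix near the origin}\label{low}

Fix a smooth cutoff $0\le\varsigma\le1$ which equals $1$ on $(-\infty,-\frac14]$ and $0$ on $[-\frac18,\infty)$. Let $U$ be the Schwartz solution of \eqref{eq} with initial data $U_0(s)=\varsigma(s/X)u_0(s)$. Thus $U_0=u_0$ on $(-\infty,y_1]$.

\begin{lemma}\label{slow}
At all times between $0$ and $t$,
\[
\|U\|_\infty\le\tfrac32,\qquad\|\partial_x^jU\|_\infty\lesssim X^{-j}\quad(j\le3),\qquad\|U_{xx}\|_{L^1}+\|U_x\|^2\lesssim X^{-1}.
\]
\end{lemma}

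\begin{proof}
Put $V(\xi,s)=U(X\xi,ts)$ for $0\le s\le1$, and $V_j=\partial_\xi^jV$. Then
\[
V_s+\varepsilon V_3=\mu|V|^2V_1,\qquad|\varepsilon|=T/X^3\le X^{-2},\qquad|\mu|=6T/X\le6/K .
\]
At $s=0$, \eqref{tail} gives $\|V\|_\infty\le1$ and $\|V_1\|_{H^1}\le C_1$ with an absolute constant $C_1$. Also $\|V_1\|_{H^3}+\|\langle\xi\rangle V_2\|\lesssim1$ at $s=0$.

Suppose that $\|V\|_\infty\le3/2$ and $\|V_1\|_{H^1}\le2C_1$ on $[0,s_0]$. For $K$ large, the rescaled form of \eqref{energy} gives $\|V_j(s)\|\le\frac32\|V_j(0)\|$ there, for $1\le j\le4$. Along the curves $\dot\xi=-\mu|V|^2$ we have
\begin{equation}\label{char}
\dot V=-\varepsilon V_3=O(X^{-2}),
\end{equation}
so $\|V\|_\infty\le1+O(X^{-2})$. Both assumptions have been improved, so they hold on $[0,1]$.

It remains to bound $\|V_2\|_{L^1}$. Put $F=\|\langle\xi\rangle V_2\|$. We have $\partial_\xi^2(|V|^2V_1)=|V|^2V_3+O(|V_2|+|V_1|^3)$. Integration by parts therefore gives
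\[
(F^2)'=6\varepsilon\re\int\xi\,\overline{V_2}V_4\,d\xi+O\big(F^2+F\|\langle\xi\rangle V_1^3\|\big).
\]
Since $\langle\xi\rangle|V_1|^2\le\|V_1\|^2+2\|V_1\|F$, this yields $|(F^2)'|\lesssim1+F^2$. Hence $\|V_2\|_{L^1}\lesssim F\lesssim1$. Undoing the scaling proves the lemma.
\end{proof}

Define $\Phi^U$ by \eqref{Phi} from the Jost solutions of $U$, with the same function $\varphi_\infty$.

\begin{lemma}\label{PhiU}
Uniformly for $z\in\mathcal A$,
\begin{align}
\Phi^U(z;s,0)&=W(z,u_0(s))\big(I+O(X^{-1})\big)e^{-i\varphi_1(z,s)\sigma_3}\qquad(s\le y_1),\label{U0}\\
\Phi^U(z;x,t)&=W(z,q)\big(I+O(X^{-1})\big)e^{-i\Theta(z)\sigma_3}.\label{Ut}
\end{align}
\end{lemma}

\begin{proof}
Fix a time $\tau$ between $0$ and $t$, and use \eqref{wkb} with $v=U(\cdot,\tau)$ and $n=1$. We have $|Y_1|\lesssim|v'|$ and $|R_1|\lesssim|v''|+|v'|^2$. So Lemma \ref{slow} gives $\|Y_1\|_\infty+\|R_1\|_{L^1}\lesssim X^{-1}$. By \eqref{cchoice}, $\im k\ge0$. The Volterra equation
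\[
\mathbf e(s)=e_1+\int_{-\infty}^s\operatorname{diag}\big(1,e^{2i\int_{s'}^sk}\big)R_1(s')\,\mathbf e(s')\,ds'
\]
therefore has a solution $\mathbf e=e_1+O(X^{-1})$. The function $W(I+Y_1)\mathbf e\,e^{-i\int^sk}$ solves the $x$-equation. Its behavior at $-\infty$ shows that it is a multiple of $\Phi^Ue_1$. Argue in the same way from $+\infty$ for the second column, and use $\det\Phi^U=1$. This gives
\begin{equation}\label{dir}
\Phi^U=W(z,U)\big(I+O(X^{-1})\big)e^{-i\Lambda\sigma_3}
\end{equation}
for some scalar $\Lambda(z;s,\tau)$. For $\tau=0$ and $s\le y_1$, the normalization in \eqref{Phi} allows $\Lambda=\varphi_1(z,s)$. This proves \eqref{U0}.

To find the phase at $(x,t)$, follow the curve $\dot\gamma=-6|U(\gamma,\tau)|^2$ with $\gamma(t)=x$. Put $y'=\gamma(0)$, which lies in $[-3X/2,-X/2]$. By \eqref{char}, $U=u_0(y')+O(X^{-2})$ on the curve. Hence $x=y'-6t|u_0(y')|^2+O(X^{-1})$. The contraction that defines $y$ now gives
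\[
y'=y+O(X^{-1}),\qquad U=q+O(X^{-2})\ \text{ on }\gamma .
\]
Along $\gamma$, the matrix $\Phi^U$ evolves with coefficient
\[
\mathcal Q-6|U|^2\mathcal L=4\lambda^2\big(-iz\sigma_3+P(q)\big)+\mathcal Q_1+O(X^{-2}),\qquad
\mathcal Q_1=2iz\sigma_3P(U_x)+[P(U_x),P(q)] .
\]
The matrix $\mathcal Q_1$ is traceless and $O(X^{-1})$. It also satisfies
\[
\tr\big((z\sigma_3+iP(q))\mathcal Q_1\big)=4iz\im(\bar qU_x)-4iz\im(\bar qU_x)=0 .
\]
By \eqref{diag}, $W(z,q)^{-1}\mathcal Q_1W(z,q)$ is thus off-diagonal.

Let $(\phi_1,\phi_2)^{\rm T}=W(z,q)^{-1}\Phi^Ue_1$ on $\gamma$. By \eqref{dir}, $\phi_2/\phi_1=O(X^{-1})$. Hence
\[
\dot\phi_1/\phi_1=-4i\lambda^3+O(X^{-2}).
\]
By \eqref{U0}, $\phi_1(0)=e^{-i\varphi_1(z,y)}(1+O(X^{-1}))$. Therefore $\phi_1(t)=e^{-i\Theta}(1+O(X^{-1}))$. With \eqref{dir} this proves \eqref{Ut}.
\end{proof}

From now on $W=W(z,q)$. Let $\mathcal F$ and $\mathcal F^U$ be the matrix solutions of the Lax pairs of $u$ and $U$ which equal $I$ at $(y_1,0)$. Put
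\[
E(z)=\mathcal F(z;x,t)\,\mathcal F^U(z;x,t)^{-1},\qquad D(z)=\exp\big(\ell(z)(z\sigma_3+iP(q))\big).
\]
Both matrices are symmetric with determinant $1$. The matrix $E$ is entire, and $D$ is analytic on a neighborhood of $|z|\le c$. We shall need no bound on $E$.

\begin{theorem}\label{match}
On the circle $|z|=c$,
\[
m^{(1)}W^{-1}=\delta_\infty^{-\sigma_3}ED\,(I+\omega_0),
\]
where $\|\omega_0\|_{L^1}\lesssim T^{-1}$, $\|\omega_0\|_{L^2}\lesssim T^{-1/2}$ and $\|\omega_0\|_{L^\infty}\lesssim T^{-1/3}$.
\end{theorem}

\begin{proof}
By symmetry it suffices to treat the upper half of the circle. At $(y_1,0)$ the matrices $\Phi$ and $\Phi^U$ have the same first column, and both have determinant $1$. So there is a function $\rho$, continuous on $\mathcal A$ and analytic inside, with
\begin{equation}\label{rho}
\Phi(z;y_1,0)=\Phi^U(z;y_1,0)\up(\rho),\qquad\text{hence}\qquad\Phi(z;x,t)=E\,\Phi^U(z;x,t)\up(\rho).
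\end{equation}
For real $z$, compare \eqref{PhiPsi} with \eqref{U0} and use Theorem \ref{spec}. This gives $\rho=r+O(X^{-1})$.

For complex $z$ we use the defocusing sign. The components of $g$ satisfy
\[
(|g_2|^2-|g_1|^2)_x=-2\im z\,(|g_1|^2+|g_2|^2)\le0 .
\]
At time zero, $g_1=0$ far to the right. So $|g_1|\le|g_2|$ everywhere at that time. Put $\tilde\rho=\rho e^{-2i\varphi_1(z,y_1)}$. By \eqref{rho}, \eqref{U0} and \eqref{cchoice}, the vector $g(y_1,0)$ is a multiple of $\tilde\rho\,\mathcal We_1+\mathcal We_2$, where $|\mathcal W-I|\le1/4$ entrywise. Thus
\[
\tfrac34|\tilde\rho|-\tfrac14\le\tfrac14|\tilde\rho|+\tfrac54 .
\]
Hence $|\tilde\rho|\le3$, and $|\rho|\le3e^{\frac23X\im z}$.

Let $H=(\rho-r^a)e^{-2i\Theta}$. By \eqref{lowphase} and \eqref{approx},
\[
|H|\lesssim e^{-X\im z}\ \text{ on }\mathcal A,\qquad|H|\lesssim T^{-1}\ \text{ on }\mathcal A\cap\R .
\]
The first bound gives $\|H\|_{L^1}+\|H\|_{L^2}^2\lesssim X^{-1}$ on the half circle. Now consider the half discs of radius $2$ about $\pm c$. Seen from a point with $|z\mp c|\le1$, the diameter has harmonic measure at least $1-\frac4\pi\arctan\frac12>\frac13$. The two-constants theorem gives $|H|\lesssim T^{-1/3}$ at these points. On the rest of the half circle, $H$ is exponentially small.

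By \eqref{m1}, \eqref{rho} and \eqref{Ut},
\[
m^{(1)}W^{-1}=\delta_\infty^{-\sigma_3}E\,W\big(I+O(X^{-1})\big)\up(H)\,\delta^{\sigma_3}W^{-1}.
\]
By \eqref{diag} and \eqref{delta}, $W\delta^{\sigma_3}W^{-1}=D$. Since $W^{\pm1}$ and $\delta^{\pm1}$ are bounded, $|\omega_0|\lesssim X^{-1}+|H|$.
\end{proof}

\subsection{Rescaling and the model problem}

Let $t>0$. We recall the parabolic cylinder model \cite{Its,DZ93,DZ03}; see also \cite{Le}. Let $|\mathsf r|\le\mathsf r_0<1$ and $\nu=-\frac1{2\pi}\log(1-|\mathsf r|^2)$. Orient the lines $e^{\pm i\pi/4}\R$ from left to right. Put $\mathsf e=\zeta^{-2i\nu}e^{i\zeta^2/2}$, with the principal branch, and
\[
J^0=\lo(\mathsf r\mathsf e),\quad\up(-\bar{\mathsf r}\mathsf e^{-1}),\quad\up\Big(\frac{-\bar{\mathsf r}\mathsf e^{-1}}{1-|\mathsf r|^2}\Big),\quad\lo\Big(\frac{\mathsf r\mathsf e}{1-|\mathsf r|^2}\Big)
\]
on $\arg\zeta=\frac\pi4,-\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4$ respectively. There is a matrix $N(\zeta;\mathsf r)$, analytic off the cross, with $N_+=N_-J^0$ and $\det N=1$. Uniformly in $\mathsf r$ and $\arg\zeta$, it is bounded and satisfies
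\begin{equation}\label{model}
N=I+\frac{N_1}\zeta+\frac{N_2}{\zeta^2}+O(\zeta^{-3}),\qquad N_1=\begin{pmatrix}0&-i\mathsf b\\ i\bar{\mathsf b}&0\end{pmatrix},\qquad
\mathsf b=\sqrt\nu\,e^{i(\frac\pi4+\arg\Gamma(i\nu)-\arg\mathsf r)} .
\end{equation}
The matrix $N_2$ is diagonal, because the asymptotic series of the parabolic cylinder functions proceed in powers of $\zeta^{-2}$.

In the disc $|z-z_\pm|\le1$ put $\zeta=\kappa_\pm w=\mp\kappa_\pm(z-z_\pm)$. Define
\begin{align*}
N^+&=N(\zeta;\mathsf r_+),&\mathsf r_+&=\overline{r(z_+)}\,\kappa_+^{2i\nu_+}e^{2i\chi_++2i\Theta(z_+)},\\
N^-&=\sigma_1N(\zeta;\mathsf r_-)\sigma_1,&\mathsf r_-&=r(z_-)\,\kappa_-^{2i\nu_-}e^{-2i\chi_--2i\Theta(z_-)} .
\end{align*}
In the notation of Theorem \ref{main}, $A_+=-2\mathsf b(\mathsf r_+)/\kappa_+$ and $A_-=-2\overline{\mathsf b(\mathsf r_-)}/\kappa_-$. So on $|z-z_\pm|=1$,
\begin{equation}\label{Nres}
N^\pm=I+\frac1{2i(z-z_\pm)}\begin{pmatrix}0&A_\pm\\-\overline{A_\pm}&0\end{pmatrix}+O(t^{-1}).
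\end{equation}

Let $\tilde J$ be the jump, across the cross as oriented in the $\zeta$-plane, of $m^{(1)}$ near $z_+$ or of $\sigma_1m^{(1)}\sigma_1$ near $z_-$. Thus $\tilde J=(J^{(1)})^{-1}$ near $z_+$, where the orientation is reversed, and $\tilde J=\sigma_1J^{(1)}\sigma_1$ near $z_-$.

\begin{lemma}\label{local}
Let $\kappa=\kappa_\pm$ and $\mathsf r=\mathsf r_\pm$. There is a number $\epsilon=O(\kappa^{-1}\log\kappa)$, independent of $\zeta$, such that for $|\zeta|\le\kappa$,
\[
\tilde J=J^0+\epsilon\zeta[\sigma_3,J^0]+O\big((\kappa^{-1}+t^{-1})e^{-|\zeta|^2/50}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{sign}, the exponentials in \eqref{J1} have modulus at most $e^{-|\zeta|^2/25}$. We make three replacements.

First replace $r^a$ and $h^a$ by $r(z_\pm)$ and $h(z_\pm)$. By \eqref{approx} this costs $O((t^{-1}+|\zeta|/\kappa)e^{|\zeta|-|\zeta|^2/25})$.

Next replace $2\Theta$ by $2\Theta(z_\pm)\pm\zeta^2/2$. Since $|\Theta'''|\lesssim t\le\kappa^2$, this costs $O(\kappa^{-1}|\zeta|^3e^{-|\zeta|^2/25})$.

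Finally use \eqref{dexp}. Since $|w\log w|^2\lesssim|w|$, it gives
\[
\delta^2=w^{\mp2i\nu_\pm}e^{2i\chi_\pm}\Big(1-2i\nu'(z_\pm)\frac{\log\kappa}\kappa\zeta+O\big(\kappa^{-1}|\zeta|(1+|\log\zeta|)\big)\Big),
\]
and the corresponding formula for $\delta^{-2}$ with the opposite correction. The leading terms give $J^0$. The correction has opposite signs in the upper and lower entries, so it has the form $\epsilon\zeta[\sigma_3,J^0]$.
\end{proof}

\subsection{Solving the error problem}

Define
\[
\E=\begin{cases}\delta_\infty^{-\sigma_3}ED,&|z|<c,\\ m^{(1)}(WN^\pm)^{-1},&|z-z_\pm|<1\quad(\text{only if }t>0),\\ m^{(1)}W^{-1},&\text{elsewhere}.\end{cases}
\]
Orient the circles clockwise. Let $\Sigma$ be the jump contour, and write $\E_+=\E_-(I+\omega)$. On $|z|=c$ we have $\omega=\omega_0$. By \eqref{J1}, \eqref{sign}, \eqref{Nres}, Theorem \ref{match} and Lemma \ref{local},
\[
\|\omega\|_{L^\infty(\Sigma)}\lesssim T^{-1/3},\qquad\|\omega\|_{L^1(\Sigma)}+\|\omega\|_{L^2(\Sigma)}\lesssim T^{-1/2}.
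\]
For fixed $(x,t)$, the matrix $\E$ is bounded and $\E=I+O(z^{-1})$. Cauchy's formula gives
\[
\E(z)=I+\frac1{2\pi i}\int_\Sigma\frac{\E_-(s)\omega(s)}{s-z}\,ds,\qquad\E_--I\in L^2(\Sigma).
\]
The contour consists of a bounded number of segments, rays and circles. It is therefore Ahlfors regular with an absolute constant, and its Cauchy operators are uniformly bounded on $L^2(\Sigma)$ \cite{Da}. Taking boundary values gives $\|\E_--I\|_{L^2}\lesssim T^{-1/2}$ for large $T$. Consequently
\begin{equation}\label{E1}
\E_1:=\lim_{z\to i\infty}z(\E-I)=-\frac1{2\pi i}\int_\Sigma\omega\,ds+O(T^{-1}).
\end{equation}
High on the imaginary axis we have $m=\delta_\infty^{\sigma_3}\E W\delta^{-\sigma_3}$, and $2izW_{12}\to q$. So Theorem \ref{rhp} gives
\begin{equation}\label{rec}
u(x,t)=\delta_\infty^2\big(q+2i(\E_1)_{12}\big).
\end{equation}
The real axis, the circle $|z|=c$ and the non-real lines outside the unit discs contribute $O(T^{-1})$ to \eqref{E1}. For $t<0$ there is nothing else, so $u=q+O(T^{-1})$. This is part (i).

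Now let $t>0$. On $|z-z_\pm|=1$ we have $\omega=W(N^\pm-I)W^{-1}$. By \eqref{Nres} and the residue theorem, this circle contributes to $2i(\E_1)_{12}$ the amount
\begin{equation}\label{res}
W_{11}(z_\pm)^2A_\pm+W_{12}(z_\pm)^2\,\overline{A_\pm}+O(t^{-1})
=\frac{z_\pm+\lambda_\pm}{2\lambda_\pm}A_\pm-\frac{q^2\,\overline{A_\pm}}{2\lambda_\pm(z_\pm+\lambda_\pm)}+O(t^{-1}).
\end{equation}

It remains to treat the two crosses, which we orient as in the $\zeta$-plane. There $\omega$ is the conjugate of $N_-(\tilde J(J^0)^{-1}-I)N_-^{-1}$ by $W$ or by $W\sigma_1$. We have $|dz|=\kappa^{-1}|d\zeta|$. So the remainder in Lemma \ref{local} contributes $O(t^{-1})$, and so does replacing $W$ by $W(z_\pm)$ in the term with $\epsilon$. For that term, note that
\[
N_-[\sigma_3,J^0](J^0)^{-1}N_-^{-1}=(N\sigma_3N^{-1})_--(N\sigma_3N^{-1})_+ .
\]
By Cauchy's theorem, the integral of $\zeta$ times this expression over the cross equals, up to sign,
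\[
\oint_{|\zeta|=\kappa}\zeta N\sigma_3N^{-1}\,d\zeta=2\pi i\,\Pi_2+O(\kappa^{-1}).
\]
Here $\Pi_2$ is the coefficient of $\zeta^{-2}$ in $N\sigma_3N^{-1}$. It is diagonal, because $N_1$ is off-diagonal and $N_2$ is diagonal. Conjugating a bounded diagonal matrix by $W(z_\pm)$ produces a $(1,2)$ entry of size $O(|q|)$. Each cross therefore contributes
\[
O\big(t^{-1}+|q|\kappa^{-2}\log\kappa\big)=O\big(t^{-1}(1+|q|\log t)\big)
\]
to $(\E_1)_{12}$. Since $\delta_\infty^2=e^{i\beta}$, equations \eqref{rec} and \eqref{res} give \eqref{formula}. This proves Theorem \ref{main} for $u_0\in C_c^\infty$, with constants independent of the support.

\subsection{General initial data}\label{limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0\in\B$ satisfy \eqref{tail}. The quantities in \eqref{formula} do not depend on $\eta$, so replacing $\eta$ by $C_0\eta$ only changes $K$. We may therefore choose an approximating sequence which satisfies \eqref{tail} with the same constants as $u_0$. The theorem holds for the solutions $u^n$, with $t_0$ and error constants independent of $n$.

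Fix $(x,t)$ and let $n\to\infty$. By Theorem \ref{cauchy}, $u^n(x,t)\to u(x,t)$. The quantities $y$, $q$, $\Theta$, $z_\pm$ and $\kappa_\pm$ involve the data on a bounded interval only, and they converge. By Theorem \ref{spec}, $r_n\to r$ in $C^1_{\rm loc}$ with the uniform bounds \eqref{rbound}, so $\beta$ converges. For $z_-<z<z_+$,
\[
\int_{\mathcal I}\frac{\nu(s)}{s-z}\,ds=\nu_-\log|z-z_-|-\nu_+\log|z-z_+|-\int_{\mathcal I}\nu'(s)\log|s-z|\,ds .
\]
Together with \eqref{dsplit}, this shows that $\chi_\pm$ converge. The amplitudes $A_\pm$ are continuous in all these quantities, including at $r(z_\pm)=0$. Hence both estimates of the theorem pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $1/4<\gamma<1/2$. Choose $\eta$ with $K\eta^2\le12z_0^2$, and then choose $L$. We have
\[
q=O(t^{-\gamma}),\qquad y-x=O(t^{1-2\gamma}),\qquad q-u_0(x)=O(t^{-3\gamma})=o(t^{-1/2}).
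\]
Moreover $k[u_0]-z=-|u_0|^2/(2z)+O(|u_0|^4+|u_0u_0'|)$, and this remainder is integrable. Both $t|q|^4$ and $\int_x^y|u_0|^2$ are $O(t^{1-4\gamma})$, so they tend to zero. By \eqref{vartheta}, uniformly for $|z|\ge2\eta$,
\[
\vartheta(z)=\frac1{2z}\int_x^0|u_0|^2ds+\vartheta_0(z)+o(1),
\]
where $\vartheta_0$ is analytic and independent of $t$. In particular $\vartheta=O(t^{1-2\gamma})$. It follows that
\[
z_\pm=\pm z_0+O(t^{-2\gamma}),\qquad\Theta(z_\pm)=\Theta(\pm z_0)+o(1),\qquad\kappa_\pm^2=48tz_0(1+o(1)).
\]
Also $\beta=-2\int_{|s|>z_0}\nu(s)s^{-1}ds+O(t^{-2\gamma})$, and $\chi_\pm$ have limits. Insert these relations and $\theta(\pm z_0)=\mp8tz_0^3$ into \eqref{formula}.
\end{proof}

\section{Conclusion}

Theorem \ref{main} extends the pointwise long-time asymptotics of the defocusing complex mKdV equation from Schwartz data to all data in $\B$, with no loss in the error. The tail enters in three ways. It is transported by the dispersionless flow, it is rotated by the radiation that has passed through it, and it alters the phase and shape of that radiation. No spectral information near $z=0$ is needed.

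Two questions remain open here. One is the behavior inside the cone $|x|<K\eta^2t$, where the characteristics of the tail can cross. The other is the least regularity of the data for which \eqref{formula} holds.

\end{document}
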